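\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\pc}{p_{\mathrm c}}

\title{Self-avoiding walks and bond percolation on hyperbolic triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $d\geq7$, the $d$-regular triangulation has the smallest connective constant among all plane triangulations of minimum degree at least $d$. This answers a question of Angel, Benjamini and Horesh in every hyperbolic case. The inequality is strict when every vertex lies within bounded distance of a vertex of degree greater than $d$.

The same technique shows that for $d\geq30$ the regular triangulation has the largest bond percolation threshold. In both models we use isoperimetric inequalities to show that the paths gained at a vertex of large degree outweigh those lost by going around it. The critical values themselves remain unknown.
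\end{abstract}

\section{Introduction}
Negative curvature gives paths more room, so one expects it to increase the number of self-avoiding walks and to make percolation easier. Angel, Benjamini and Horesh \cite{ABH} proposed an exact form of this principle. For $d\geq6$ let $H_d$ be the $d$-regular plane triangulation, which is Euclidean for $d=6$ and hyperbolic for $d\geq7$. At the end of their paper they ask whether $H_d$ has the smallest connective constant, and the largest percolation thresholds, among plane triangulations of minimum degree at least $d$.

Work on this question has concentrated on site percolation. Haslegrave and Panagiotis \cite{HP} used isoperimetric inequalities to bound the site threshold for every $d\geq6$, obtaining $2/3$ when $d=6$. Li \cite{Li} has recently proved the sharp bound $1/2$ in that case, using the symmetry between open and closed vertices at density $1/2$.

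To our knowledge the question about connective constants has not been answered for any $d$. Exact comparisons between critical points usually come from a subgraph or a covering map \cite{beyond,GL}, and in general neither is available here. There are numerical bounds for self-avoiding walks on hyperbolic lattices \cite{MW,Pan}, but these cannot decide the question, since the vertices of degree greater than $d$ may be arbitrarily sparse.

Write $c_n(T,o)$ for the number of self-avoiding walks of length $n$ in $T$ starting from a vertex $o$, and set $\mu(T)=\inf_o\liminf_n c_n(T,o)^{1/n}$. This is the smallest of the usual definitions of the connective constant, all of which agree for $H_d$. In section \ref{saw} we answer the question for every hyperbolic degree.
\begin{thm}\label{first}Let $T$ be a plane triangulation with minimum degree at least $d\geq7$. Then \[c_n(T,o)\geq\tfrac34\,\mu(H_d)^n\] for every vertex $o$ and every $n$. In particular, $\mu(T)\geq\mu(H_d)$.\end{thm}
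\noindent
The proof leaves some room to spare, which we use to obtain a strict inequality.
\begin{thm}\label{strict}For all $d\geq7$ and $R\geq1$ there is an $\varepsilon>0$ with the following property. If $T$ is a plane triangulation with minimum degree at least $d$, in which every vertex is within distance $R$ of a vertex of degree greater than $d$, then \[\mu(T)\geq\mu(H_d)+\varepsilon\,.\]\end{thm}
\noindent
In section \ref{bond} we turn to the bond percolation threshold $\pc$, and answer the question for all but finitely many degrees.
\begin{thm}\label{perc}Let $T$ be a plane triangulation with minimum degree at least $d\geq30$. Then \[\pc(T)\leq\pc(H_d)\,.\]\end{thm}
\noindent
We do not settle the Euclidean case $d=6$ for either model, nor the case $7\leq d\leq29$ for bond percolation.

A natural approach to Theorem~\ref{first} is to transfer a walk from $H_d$ to $T$ by copying its turns. This does not always preserve self-avoidance: a spiral in $H_d$ can close up when it is wound around a vertex of larger degree. We keep an account of these losses, and pay for them with the additional turns which are available at vertices of larger degree. Gains and losses are both measured in units of the susceptibility of $H_d$, which then cancels. What remains is an inequality about discs in $T$, for which rough estimates suffice.

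Obtaining lower bounds on connective constants by subtracting loops is a classical idea; see \cite{HSS}. To count discs we combine an isoperimetric inequality with an auxiliary site percolation, in the way that interfaces are counted in \cite{HP}. Percolation was used to count polygons in hyperbolic lattices by Panagiotis \cite{Pan}.

\section{Definitions and main technique}\label{defs}

By a \textit{plane triangulation} we mean the graph of a locally finite simplicial triangulation of the whole plane, so there are no accumulation points. Throughout, $T$ is a plane triangulation with minimum degree at least $d\geq7$ and root $o$. A vertex is \textit{heavy} if its degree is greater than $d$. The number of edges of a walk $\gamma$ is $\abs\gamma$.

A \textit{disc} $\Delta$ is the closed region bounded by a cycle of $T$, and $n(\Delta)$ is the length of that cycle. The \textit{angle} $a(v)$ of $\Delta$ at a boundary vertex $v$ is the number of triangles of $\Delta$ containing $v$. Euler's formula gives
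\begin{equation}\label{gb}\sum_{v\text{ on the boundary}}\bigl(3-a(v)\bigr)=6+\sum_{v\text{ interior}}(\deg v-6)\,.\end{equation}

A non-backtracking walk passing through $v$ has some number $a\geq1$ of the triangles at $v$ on its left and $b=\deg v-a\geq1$ on its right. We call $(a,b)$ its \textit{turn} at $v$. If $a\leq\floor{d/2}$ then the \textit{copy} of this turn in $H_d$ is $(a,d-a)$, and if $b\leq\floor{(d-1)/2}$ then it is $(d-b,b)$. These two cases are exclusive, and each of the $d-1$ turns of $H_d$ is the copy of exactly one turn at $v$. The other $\deg v-d$ turns, and the edges by which they leave $v$, are called \textit{spare}. A walk without spare turns thus has a copy in $H_d$, unique up to orientation-preserving automorphisms.

A \textit{rooted disc} is a pair $(\Delta,v)$ with $v$ on the boundary of $\Delta$. It is \textit{curved} if there is a heavy vertex $z\neq v$ which is either interior to $\Delta$ or has angle at least $4$ in $\Delta$.

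\begin{lem}\label{closing}If a disc $\Delta$ has no heavy interior vertex, then there is a simplicial map $\Delta\to H_d$ which sends triangles to triangles, preserving orientation. If $(\Delta,v)$ is not curved, then a walk from $v$ once around the boundary of $\Delta$ has no spare turn, and its copy is closed.\end{lem}
\begin{proof}Map one triangle, and extend across edges. The extension is consistent around each interior vertex, since this has degree $d$, and so it is consistent on the simply connected set $\Delta$. If $(\Delta,v)$ is not curved, then at each heavy boundary vertex other than $v$ the angle is at most $3\leq\floor{(d-1)/2}$. Hence every turn of the walk has a copy with the same angle on the side of $\Delta$. The copy of the walk is therefore its image under the map.\end{proof}

It is convenient to prevent walks from surrounding the root. Fix a non-backtracking infinite walk $\rho$ from $o$, all of whose turns $(a,b)$ have $a,b\geq3$. It has the following property.
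\begin{equation}\label{straight}\parbox{.85\textwidth}{No stretch of $\rho$ with two or more edges is a cycle, or can be completed to a cycle by adding one or two edges.}\end{equation}
Indeed, the resulting disc would have at most three angles less than $3$. By \eqref{gb} it would have exactly three, all equal to $1$. This excludes adding fewer than two edges. If two were added, then the angle $1$ between them makes the ends of the stretch adjacent, so one edge would have sufficed. In particular, $\rho$ is an infinite induced path.

Let $W_n$ be the set of self-avoiding walks of length $n$ from $o$ which meet $\rho$ only at $o$. Writing $\gamma_m$ for the last vertex of $\gamma\in W_m$, put
\[N_n(x)=x^n\abs{W_n}\,,\qquad G_n(x)=\sum_{m=1}^n\sum_{\gamma\in W_m}x^m(\deg\gamma_m-d)\,.\]
For $n\geq1$, a non-backtracking one-step extension of a walk in $W_n$ can fail to lie in $W_{n+1}$ in two ways. It may end on $\rho\setminus\{o\}$, and then we call it a \textit{return}. Otherwise it is a \textit{lollipop}: a \textit{stem} in some $W_m$, ending at a vertex $v$, followed by one circuit of the boundary of a rooted disc $(\Delta,v)$. The stem and $\rho$ together form an infinite path which meets the boundary of $\Delta$ only at its first vertex $v$. Hence they meet $\Delta$ only at $v$.

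Our technique is to replace the circuit in a curved lollipop by a path through the disc to a heavy vertex.

\begin{thm}\label{main}Let $y=1/\mu(H_d)$, and suppose that some $x\geq y$ has the following properties.
\begin{enumerate}[(i)]
\item\label{return-condition} The sum of $x^{\abs\gamma}$ over all returns $\gamma$ is at most $1/4$.
\item\label{path-condition} To each curved rooted disc $(\Delta,v)$ we can assign a self-avoiding path $\pi=\pi(\Delta,v)$ in $\Delta$, from $v$ to a heavy vertex and with $0<\abs\pi<n(\Delta)$, so that for every self-avoiding walk $\gamma$
\begin{equation}\label{load}\sum_{(\Delta,v)\,:\ \pi\text{ is a final segment of }\gamma}x^{n(\Delta)-\abs\pi}\leq0.45x\,.\end{equation}
\end{enumerate}
Then $N_{n+1}(y)\geq\frac34+\frac y{10}G_n(y)$ for every $n\geq0$.\end{thm}
\begin{proof}
Both properties persist when $x$ is decreased, so we may work with any $x<y$. For a self-avoiding walk $w$ in $H_d$, let $V(w)$ be the sum of $x^{\abs{w'}-\abs w}$ over all self-avoiding walks $w'$ which begin with $w$, including $w$ itself. Set $V(w)=0$ if $w$ is not self-avoiding. Let $\chi$ be the value of $V$ on a single edge. Then $\chi<\infty$, and $V(w)\leq\chi$ whenever $\abs w\geq1$. Submultiplicativity gives $c_n(H_d,o)\geq\mu(H_d)^n$, so $\chi\to\infty$ as $x\uparrow y$.

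Given a non-backtracking walk $\gamma$ in $T$, consider its final segment beginning with the last spare edge, or the whole walk if there is none. This segment has a copy $w$, and we define $V(\gamma)=V(w)$. For $\gamma\in W_m$ with $m\geq1$, summing over its non-backtracking one-step extensions $\gamma'$ gives
\begin{equation}\label{step}x\sum_{\gamma'}V(\gamma')\geq V(\gamma)-1+x\chi(\deg\gamma_m-d)\,,\end{equation}
since the turns which are not spare correspond to all the turns of $H_d$, and each spare turn has value $\chi$.

By Lemma~\ref{closing}, a lollipop whose rooted disc is not curved has value $0$. Every other lollipop, and every return, has value at most $\chi$. Let $L_n$ be the sum of $x^{\abs\gamma}$ over curved lollipops of length at most $n+1$. Multiply \eqref{step} by $x^m$, and sum over $\gamma\in W_m$ and $1\leq m\leq n$. Since $\abs{W_1}\geq d-1$, we obtain
\begin{equation}\label{account}\chi N_{n+1}(x)\geq\sum_{\gamma\in W_{n+1}}x^{n+1}V(\gamma)\geq\chi\Bigl((d-1)x+xG_n(x)-L_n-\tfrac14\Bigr)-\sum_{m=1}^nN_m(x)\,.\end{equation}

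Take a lollipop counted by $L_n$ and replace its circuit by $\pi(\Delta,v)$. As the stem and $\rho$ meet $\Delta$ only at $v$, the result belongs to $W_m$ for some $1\leq m\leq n$, and it ends at a heavy vertex. The lollipop is determined by this walk, the rooted disc, and one of two directions for the circuit. So \eqref{load} gives $L_n\leq0.9xG_n(x)$. Now divide \eqref{account} by $\chi$ and let $x\uparrow y$, noting that $(d-1)y\geq1$.
\end{proof}

\section{Counting discs}\label{discs}
The results of this section use only that the minimum degree is at least $7$. Here and in the next section we fix
\[x=0.186\,,\qquad D=0.25\,,\qquad\theta=0.265\,.\]

A \textit{chord} of a disc is an edge in its interior with both ends on the boundary, and a \textit{block} is a disc without chords. The chords of a disc $\Delta$ cut it into blocks, which are joined in a tree-like fashion, and
\begin{equation}\label{blocks}n(\Delta)-2=\sum_{B\text{ a block of }\Delta}\bigl(n(B)-2\bigr)\,.\end{equation}
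A block without interior vertices is a single triangle. We call any other block a \textit{core}, and a core with just one interior vertex a \textit{wheel}. We begin with an isoperimetric inequality of the kind proved in \cite{ABH,HP}.

\begin{lem}\label{iso}The interior vertices of a core $K$ form a connected set whose set of outside neighbours is the boundary of $K$. If there are $i\geq2$ of them, then
\[n(K)\geq6+i+\min\{i,3+i/2\}\,.\]
Any disc $\Delta$ with $i\geq1$ interior vertices satisfies $(d-6)i\leq n(\Delta)-6$.\end{lem}
\begin{proof}Since $K$ has no chords, the triangle on each boundary edge has its third vertex in the interior. Every other triangle meeting the boundary does so in one vertex; suppose there are $t$ of these. The angles of $K$ add up to $2n(K)+t$, so \eqref{gb} gives
\begin{equation}\label{layer}n(K)\geq6+t+(d-6)i\,.\end{equation}
Together with \eqref{blocks}, this proves the last statement.

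As we go around the boundary, the inner edges of these $t$ triangles form a closed walk, which visits every interior vertex adjacent to the boundary. This proves the first statement. If $i\geq2$ then $t>0$, and the walk visits at most $t$ vertices. It traces the outer face of the graph induced by the interior vertices. So any further interior vertices lie inside discs of total perimeter at most $t$, and by the last statement there are then at most $t-6$ of them. Thus $i\leq\max\{t,2t-6\}$, and the required bound follows from \eqref{layer}.\end{proof}

For $j\geq1$, let $\sigma_j$ be the supremum, over sets $J$ of $j$ vertices, of $\sum_KD^{n(K)}$, where $K$ runs over the cores containing $J$ in their interior. Define $\sigma'_j$ in the same way, omitting wheels.

\begin{lem}\label{cores}We have $\sum_jx^{-j}\sigma'_j\leq0.0008$ and $\sum_jx^{-j}\sigma_j\leq0.00113$. In particular,
\begin{equation}\label{tenth}\sum_{j\geq1}x^{-j-1}D^{-2}\sigma_j\leq0.1\qquad\text{and}\qquad D^{-2}\sigma_1\leq0.004\,.\end{equation}\end{lem}
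\begin{proof}Consider site percolation with intensity $x$. By Lemma~\ref{iso}, the interior of a core with perimeter $n$ and $i$ interior vertices is an open cluster with probability $x^i(1-x)^n$. A core is determined by its interior. So for different cores containing $J$ these events are disjoint, and each implies that $J$ is open. Hence their probabilities add up to at most $x^j$.

Put $r=D/(1-x)$. For $i\geq2$, Lemma~\ref{iso} gives
\[D^n\leq x^i(1-x)^nm_i\,,\qquad\text{where }m_i=r^{6+i+\min\{i,3+i/2\}}x^{-i}\,.\]
We have $r^6<0.00084$, $r^2/x<0.508$ and $r^{3/2}/x<0.916$. So $m_i$ is decreasing, $x^{-j}\sigma'_j\leq m_{\max\{j,2\}}$, and
\[\sum_jx^{-j}\sigma'_j\leq0.00084\Bigl(2\cdot0.508^2+0.508^3+0.508^4+0.508^5+\frac{0.508^6}{1-0.916}\Bigr)<0.0008\,.\]
Wheels contribute only when $j=1$, and add at most $D^7/x<0.00033$.\end{proof}

Fix an edge $e$ and one of its two sides. A \textit{branch} on $e$ is either the edge itself, with weight $x$, or a disc $\Delta$ which has $e$ on its boundary and lies on the chosen side, with weight $x^{n(\Delta)-1}$.

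Let $z$ be an end of $e$. A \textit{fan} at $z$ is a possibly empty sequence of blocks with $z$ on their boundaries. The first is glued to the chosen side of $e$, and each later one is glued to the other edge at $z$ of its predecessor. The angle of the fan is the sum of the angles of its blocks at $z$, and its weight is $\prod_BD^{n(B)-2}$.

\begin{lem}\label{branches}The branches on $e$ have total weight at most $D$. The fans of angle $\beta$ have total weight at most $\theta^\beta$. The branches with angle $\beta$ at $z$ have total weight at most $x\theta^\beta$, and at most $xD$ if $\beta=1$.\end{lem}
\begin{proof}A branch other than $e$ consists of a block containing $e$, together with a branch on each other edge of that block. If the block is a core, then the third vertex of the triangle on $e$ is interior to it. The first statement follows by induction on the number of blocks allowed, since $x+D^2+\sigma_1/D\leq D$.

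Let $f_\beta$ be the total weight of fans of angle $\beta$, so $f_0=1$, and $f_\beta=0$ for $\beta<0$. If the first block is a core with angle $j+1$ at $z$, then the next $j$ neighbours of $z$ are interior to it. Hence
\[f_\beta\leq Df_{\beta-1}+\sum_{j\geq1}D^{-2}\sigma_jf_{\beta-j-1}\]
for $\beta\geq1$. Since $D/\theta+0.1(x/\theta)^2<1$, induction and \eqref{tenth} give $f_\beta\leq\theta^\beta$. Also $f_1=D$.

Finally, a branch with angle $\beta$ at $z$ consists of a fan of angle $\beta$, one last boundary edge at $z$, and a branch on each edge of the fan's blocks which does not contain $z$. The total weight of such branches is therefore at most $xf_\beta$.\end{proof}

\section{Self-avoiding walks}\label{saw}
We now check the hypotheses of Theorem~\ref{main}, beginning with \eqref{return-condition}.

\begin{lem}\label{returns}The sum of $x^{\abs\gamma}$ over all returns $\gamma$ is at most $1/4$.\end{lem}
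\begin{proof}A return and an initial stretch of $\rho$ bound a disc, which lies on one of the two sides of $\rho$. Fix the side, and list in order the blocks $B_1,\dots,B_s$ which contain edges of $\rho$. By \eqref{straight} no chord has both ends on $\rho$, so each of these blocks contains a run of consecutive edges of $\rho$. The rest of the disc consists of a branch at each end, a fan between each two consecutive blocks, and branches on all remaining edges. We sum over each branch using Lemma~\ref{branches}.

A triangle in the list contains one edge of $\rho$ and contributes a factor $1$. A core $K$ containing $j$ edges of $\rho$ contributes $D^{n(K)-j-2}$. The third vertices of the triangles on these $j$ edges are interior to $K$, and are distinct by \eqref{straight}. So the cores which can occur at a given place in the list contribute at most
\[\sum_jD^{-j-2}\sigma_j\leq0.00113\,xD^{-3}<0.2\,\theta^2\,.\]

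The angle of each fan is determined by the two neighbouring blocks. It is at least $1$ if both are triangles, by the choice of $\rho$. So each fan contributes at most $1$, and at most $\theta$ if it is not next to a core. We may therefore count $\theta$ for every fan, provided that we count an extra $\theta^{-2}$ for every core. The total for both sides is at most $2D^2\sum_{s\geq1}1.2^s\theta^{s-1}<0.23$.\end{proof}

This already shows that our choice of $x$ is large enough.

\begin{cor}\label{seven}We have $\mu(H_7)\geq1/x$.\end{cor}
\begin{proof}Take $T=H_7$. The disc of a lollipop does not contain the last edge of the stem, or the first edge of $\rho$ if the stem is trivial. So if it has angle $\beta$ at its root, there are $6-\beta$ positions for that angle. By Lemma~\ref{branches}, the circuits which can follow a given stem have total weight at most
\[2x^2\bigl(5D+4\theta^2+3\theta^3+2\theta^4+\theta^5\bigr)<0.111\,.\]
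Each walk in $W_m$ has six non-backtracking one-step extensions, not counting the first edge of $\rho$ when $m=0$. Summing over $m<n$, and subtracting returns and lollipops, gives
\[N_n(x)-1\geq(6x-1-0.111)\sum_{m<n}N_m(x)-\tfrac14\,.\]
Since $6x=1.116$, we get $N_n(x)\geq3/4$ for all $n$.\end{proof}

The main step is condition \eqref{path-condition}. We route $\pi$ along the shorter side of a chain of blocks, so that the path almost determines the chain.

\begin{lem}\label{paths}Condition \eqref{path-condition} of Theorem~\ref{main} holds with $x=0.186$.\end{lem}
\begin{proof}
Let $(\Delta,v)$ be curved, and choose a heavy vertex $z$ as in the definition. Take a shortest sequence $B_0,\dots,B_m$ of blocks of $\Delta$ with $z\in B_0$ and $v\in B_m$, in which $B_{l-1}$ and $B_l$ share a chord $e_l$. Neither $z$ nor $v$ lies on any $e_l$. When crossing $e_l$ from $B_{l-1}$ to $B_l$, we see one end on the left and one on the right. A vertex lying on several of these chords lies on consecutive ones, always on the same side.

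Choose a side, let $u_l$ be the end of $e_l$ on that side, and put $u_0=z$ and $u_{m+1}=v$. Call a triangle $B_l$ with $0<l<m$ \textit{moving} if $u_l\neq u_{l+1}$, and \textit{resting} otherwise. Changing the side exchanges the two kinds. We choose the side so that there are at least as many resting triangles as moving ones.

The path $\pi$ passes through $u_{m+1},\dots,u_0$ in turn. Suppose $u_{l+1}\neq u_l$. If $B_l$ is a triangle, then $\pi$ uses the edge joining them. If $B_l$ is a core, then $\pi$ uses a path which contains at least one interior vertex of $B_l$, and meets the boundary of $B_l$ only at its ends; this exists by Lemma~\ref{iso}. The resulting path is self-avoiding. Its part in $B_l$ has at most $n(B_l)-2$ edges, again by Lemma~\ref{iso}, so $\abs\pi<n(\Delta)$ by \eqref{blocks}.

Now fix a self-avoiding walk $\gamma$ ending at $z$. We estimate the sum in \eqref{load} by reading $\gamma$ backwards. Each edge on the boundary of $B_0\cup\dots\cup B_m$ carries a branch, and $x^{n(\Delta)}$ is the product of the weights of these branches. Summing over a branch gives at most $D$, and each edge of $\pi$ gives a factor $1/x$. So a moving triangle has weight $D/x$, and a resting one has weight $D$. We have $D<0.85$ and $D^2/x<0.4\cdot0.85$. By our choice of side, replacing these two weights by $0.4$ and $0.85$ respectively does not decrease their product.

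We claim that, given $l\geq1$, the earlier blocks, the chord $e_l$ and the side, the possible continuations $B_l,\dots,B_m$ have total weight at most $3/4$. We use induction on the number of blocks allowed.

First suppose that $B_l$ is the triangle beyond $e_l$, with third vertex $w$. If $w$ does not immediately precede $u_l$ on $\gamma$, then the triangle must be resting. If it does, then $w$ lies on $\pi$, and the triangle cannot be resting, since that would make $w$ the end of $e_{l+1}$ on the side not chosen. So it is then either moving or the last block. The contribution of this case is therefore at most
\[\max\bigl\{0.85\cdot\tfrac34,\ 0.4\cdot\tfrac34+D^2/x\bigr\}<0.638\,.\]

Next suppose that $B_l$ is a core, and that $\pi$ uses $j\geq1$ of its interior vertices. These are the $j$ vertices before $u_l$ on $\gamma$, and the vertex before them is $u_{l+1}$. If $l<m$, then $e_{l+1}$ is determined by the core, $u_{l+1}$ and the side. By \eqref{tenth}, such cores have total weight at most $0.1$ when $l<m$, and at most $0.1D$ when $l=m$. Finally, the cores with $u_{l+1}=u_l$ contain $w$ in their interior, so they have total weight at most $D^{-2}\sigma_1\leq0.004$. Since
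\[0.638+0.104\cdot\tfrac34+0.025<\tfrac34\,,\]
the claim follows.

It remains to sum over $B_0$. Suppose that $z$ is on the boundary of $\Delta$, and that $B_0$ has angle $4-h$ at $z$. The branches on the two edges of $B_0$ at $z$ must then have angles at $z$ adding up to at least $h$. By Lemma~\ref{branches}, summing over these two branches gives at most $x^2A_h$, where
\[A_h=\sum_{\beta\geq h}(\beta+1)\theta^\beta\,,\qquad A_3<0.111\,,\qquad A_2<0.322\,.\]

If $B_0$ is a triangle, it is one of the two containing the last edge of $\gamma$. Its edge opposite $z$ either carries a branch or is $e_1$, and in the latter case $u_1$ determines the side. The contribution is at most
\[2\cdot x^{-1}\cdot x^2A_3\cdot\bigl(D+\tfrac34\bigr)<0.0413\,.\]

If $B_0$ is a core, then as above $\gamma$ determines $u_1$, once we know the number $j$ of interior vertices used. Either $m=0$, or each of the two sides determines $e_1$. Relative to placing branches on all the edges of $B_0$, these possibilities give a factor of at most $1+2\cdot\frac34/D=7$. Using Lemma~\ref{cores}, the contributions are at most
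\begin{align*}
7\textstyle\sum_jx^{-j}\sigma_j&<0.0080&&\text{if $z$ is interior to $B_0$,}\\
7x^{-2}D^5\cdot x^2A_2&<0.0023&&\text{if $B_0$ is a wheel with $z$ on its boundary,}\\
7\textstyle\sum_jx^{-j-1}\sigma'_j&<0.0302&&\text{otherwise.}
\end{align*}
The four contributions add up to less than $0.082<0.45x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
For $d=7$, Theorem~\ref{main} applies by Lemma~\ref{returns}, Corollary~\ref{seven} and Lemma~\ref{paths}, and gives $\abs{W_n}\geq\frac34\mu(H_7)^n$. Taking $T=H_d$ in this case shows that $\mu(H_d)\geq\mu(H_7)\geq1/x$ for every $d\geq7$. So Theorem~\ref{main} applies for every such $d$.
\end{proof}

For the strict inequality we use the term $G_n$, which we have so far discarded.

\begin{proof}[Proof of Theorem~\ref{strict}]
All weights are now taken at $y=1/\mu(H_d)\leq x$. We first note that the self-avoiding walks between the ends of a path $\eta$ of length at most $R$ have total weight bounded in terms of $d$ and $R$. Indeed, such a walk is cut by its visits to $\eta$ into at most $R$ pieces. Each piece is an edge of $\eta$ or forms a cycle with a subpath of $\eta$. By Lemma~\ref{branches}, the pieces with given ends have total weight at most $1+y^{-R}$.

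Let $\gamma\in W_m$ end at $w$, and take a shortest path $\eta$ from $w$ to a vertex $z$ which is heavy or lies on $\rho$. It has length at most $R$, and all its vertices other than $z$ have degree $d$. Follow $\gamma$ until it first meets $\eta$, say at $u$, and then follow $\eta$ to $z$. The resulting walk $\gamma'$ is trivial, or is a return, or belongs to $W_{m'}$ for some $1\leq m'\leq m+R$ and ends at a heavy vertex.

Given $\gamma'$, there are at most $R+1$ choices for $u$, and then at most $(R+1)d^R\deg u$ choices for $w$. The discarded parts of $\gamma$ from $u$ to $w$ have bounded total weight. Moreover $\deg u=d$ unless $u=z$, which cannot happen when $\gamma'$ is a return, and $\deg z\leq(d+1)(\deg z-d)$ for heavy $z$. Hence there is a constant $C=C(d,R)$ such that
\[S_n:=\sum_{m\leq n}N_m\leq C\bigl(\deg o+G_{n+R}\bigr)\,.\]
Theorem~\ref{main} shows that $S_n\to\infty$, and then that $N_{n+R+1}\geq cS_n$ for all large $n$, where $c=y/(20C)$. So $S_{n+R+1}\geq(1+c)S_n$ for all large $n$, and $\liminf_nN_n^{1/n}\geq(1+c)^{1/(R+1)}$.
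\end{proof}

\begin{rem}The argument does not extend to $d=6$. In that case the number of interior vertices of a core can be quadratic in its perimeter, so the proof of Lemma~\ref{cores} breaks down.\end{rem}

\section{Bond percolation}\label{bond}
In this section $d\geq30$. The vertex Cheeger constant of $H_d$ is greater than $d-6$ \cite{HP}, so the bound of Benjamini and Schramm \cite{beyond} gives $\pc(H_d)\leq1/(d-5)$. Fix $0<p<\pc(H_d)$. Let $\chi$ be the expected size of the cluster of a vertex of $H_d$ after one of its neighbours has been deleted. On a transitive graph the expected cluster size is finite below the critical probability and tends to infinity as $p$ increases to it \cite{AN,DCT}. For $H_d$ this expectation lies between $\chi$ and $1+dp\chi$, so the same holds for $\chi$.

Fix a finite set $S$ of vertices of $T$ containing $o$. For $v\in S$, let $\tau(v)$ be the probability that $v$ is joined to $o$ by an open path in $S$, and let $b(v)$ be the number of neighbours of $v$ outside $S$. Put $s(v)=\deg v-d$ for $v\neq o$ and $s(o)=\deg o$, and define
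\[A=\sum_{v\in S}\tau(v)s(v)\,,\qquad B=B_p(S)=\sum_{v\in S}\tau(v)b(v)\,.\]
We will bound $B$ from below. This suffices because of the inequality of Duminil-Copin and Tassion \cite{DCT}: for any finite set $\Lambda$ containing $o$,
\begin{equation}\label{dct}\frac{\mathrm d}{\mathrm dp}\mathbb P_p(o\leftrightarrow\Lambda^{\mathrm c})\geq\frac{1-\mathbb P_p(o\leftrightarrow\Lambda^{\mathrm c})}{1-p}\min_{o\in S\subseteq\Lambda}B_p(S)\,.\end{equation}
It holds on every locally finite graph, and follows from Russo's formula by conditioning on the set of vertices not joined to $\Lambda^{\mathrm c}$.

We explore the cluster of $o$ in $S$, starting with $o$ discovered. Every later vertex is discovered from a \textit{parent}. When a vertex is discovered, the directed edges leaving it become \textit{active}, except for the edge to its parent. The edge from the parent determines which of them are spare, and we regard all edges leaving $o$ as spare. Each spare edge starts a new \textit{family}, which has its own copy of $H_d$. In this copy we \textit{mark} one vertex, and choose one edge leaving it to represent the spare edge. An active edge is \textit{live} if it is represented by an edge with an unmarked head, and \textit{dead} otherwise.

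At each step we take an active edge $uw$ with $w\in S$, choosing a live one if possible, and make it inactive.
\begin{itemize}
\item If $w$ is undiscovered, we reveal the state of $uw$. If it is open, then $w$ is discovered with parent $u$. If in addition $uw$ was live, then $w$ joins the family of $uw$: we mark the head of the representing edge, and represent the non-spare active edges leaving $w$ by copying turns.
\item If $w$ has already been discovered, we reveal nothing. If $uw$ was live, we say that a \textit{loss} occurs.
\end{itemize}
We stop when all active edges leave $S$. No edge is revealed twice, and the discovered vertices form the cluster of $o$ in $S$. Let $L$ be the expected number of losses. The next lemma is the analogue of \eqref{account}.

\begin{lem}\label{balance}We have $B\geq A-L-\abs S/(p\chi)$.\end{lem}
\begin{proof}Consider an independent percolation on the copy of $H_d$ belonging to a family. The \textit{value} of the family is the expected number of unmarked vertices which can be reached by an open path that begins with the representative of a live edge and then avoids marked vertices.

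A new family has value $p\chi$. Making a live edge inactive reduces the value by at most $p\chi$, and making a dead edge inactive does not change it. When the state of a live edge is revealed, the value of its family plus its number of marked vertices is unchanged in expectation, as we see by conditioning on the state of the representing edge. At most $\abs S$ vertices are marked in this way. Since $A$ is the expected number of families, the expected total value at the end is at least $p\chi(A-L)-\abs S$. On the other hand, each remaining active edge contributes at most $p\chi$, and the expected number of these is $B$.\end{proof}

\begin{lem}\label{losses}We have $L\leq(A+B)/2$.\end{lem}
\begin{proof}
Suppose a loss occurs at $uw$. Let $v$ be the last common ancestor of $u$ and $w$, and let $\Delta$ be the disc bounded by $uw$ and the lines of descent from $v$ to $u$ and $w$. We claim that
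\begin{enumerate}[(a)]
\item $s(v)>0$, or
\item some heavy vertex $z\neq v$ has at least $16$ neighbours in the graph of $\Delta$.
\end{enumerate}
Suppose not. Then $v\neq o$ has degree $d$, no interior vertex is heavy, and each heavy boundary vertex has angle at most $14\leq\floor{(d-1)/2}$. So neither $uw$ nor any edge on the two lines of descent is spare. Since $uw$ is live, the line from $v$ to $u$ lies in a single family. Dead edges never become live, so a live edge has been available at every step since $v$ was discovered. Hence the line from $v$ to $w$ lies in the same family. The representing edges have the same angles as $\Delta$ at every boundary vertex except possibly $w$. By Lemma~\ref{closing}, the representative of $uw$ ends at the marked vertex representing $w$. This contradicts $uw$ being live, and proves the claim.

Fix a rooted disc $(\Delta,v)$ with perimeter $n$. There are $2n$ choices for $uw$. For each, a loss requires the other $n-1$ boundary edges to be open, and $v$ to be joined to $o$ in $S$ without using them. So $(\Delta,v)$ contributes at most $2np^{n-1}\tau(v)$ to $L$.

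If $\Delta$ has $t$ triangles and $i$ interior vertices, then $t+2=n+2i$, and $24i\leq n$ by Lemma~\ref{iso}. Hence
\begin{equation}\label{thin}n\geq\tfrac{12}{13}(t+2)\,,\qquad n-i\geq\tfrac{23}{26}(t+2)\,.\end{equation}
Starting from a given triangle, we can describe a disc by exploring a spanning tree of its triangles. For each of the three edges of the first triangle, and the two other edges of each later one, we record whether a new triangle is added across it. So at most $\binom{2t+1}{t-1}\leq4^t$ discs with $t$ triangles contain a given triangle. Similarly, at most $\binom{2t}{t-1}\leq4^{t-1}$ lie on a given side of a given boundary edge.

Consider case (a). Recall that $p\leq1/25$, and note that $n=t+2$ when $t<30$. The discs with root $v$ contribute at most $\tau(v)\deg v$ times
\[\sum_{t\geq1}2(t+2)4^{t-1}p^{t+1}+\sum_{t\geq30}2(t+2)4^{t-1}p^{12(t+2)/13-1}\leq7.7p^2\,.\]

In case (b), take a shortest path in $\Delta$ from $v$ to $z$, of length $\ell$. The graph of $\Delta$ is $2$-connected, so it has at least two vertices at each of the distances $1,\dots,\ell-2$ from $v$. Counting also $v$, $z$ and the neighbours of $z$ gives $2\ell\leq n+i-14$, which also holds when $\ell=1$. Let $z'$ be $z$ if the path stays in $S$, and otherwise its last vertex before it first leaves $S$. Then $s(z')+b(z')\geq1$, and Harris' inequality gives $\tau(v)\leq p^{-\ell}\tau(z')$. A disc containing $z'$ contains one of the triangles at $z'$, and has $n$ possible roots. By \eqref{thin}, the rooted discs leading to a given $z'$ contribute at most $\tau(z')\deg z'$ times
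\[\sum_{t\geq1}2(t+2)^24^tp^{6+23(t+2)/52}\leq\frac{p^6}8\sum_{m\geq1}m^2\,0.964^m\leq0.1p^2\,.\]

Finally, if $s(v)+b(v)\geq1$ then $\deg v\leq(d+1)\bigl(s(v)+b(v)\bigr)$. Therefore $L\leq8p^2(d+1)(A+B)$, and $8(d+1)/(d-5)^2<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perc}]
Lemmas \ref{balance} and \ref{losses} give $B\geq A/3-\abs S/(p\chi)$, and $A\geq\deg o\geq d$. Now $B_p(S)$ is continuous and non-decreasing in $p$, and $\chi\to\infty$ as $p\uparrow\pc(H_d)$. So $B_p(S)\geq d/3$ for every $p\geq\pc(H_d)$ and every finite $S$ containing $o$. Integrating \eqref{dct} shows that, for each $p>\pc(H_d)$, the probability $\mathbb P_p(o\leftrightarrow\Lambda^{\mathrm c})$ is bounded away from $0$ uniformly in $\Lambda$. Hence the cluster of $o$ is infinite with positive probability.
\end{proof}

\end{document}
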